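\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sg}{\mathcal S_{\gamma}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[A direct proof of threshold scattering]
{A direct proof of threshold scattering for the focusing NLS with a repulsive delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ardila and Inui on scattering at the mass-energy threshold for
\[
i\partial_{t}u+\partial_{x}^{2}u+\gamma\delta(x)u+|u|^{p-1}u=0,\qquad (t,x)\in\R\times\R,
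\]
where $\gamma<0$ and $p>5$. The proof rests on one interaction Morawetz estimate, which holds up to and including the threshold and is derived from the sharp Gagliardo--Nirenberg inequality by a change of variables. It uses no concentration compactness, no modulation theory and no earlier scattering theorem. The sub-threshold case is obtained at the same time.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_{t}u=H_{\gamma}u-|u|^{p-1}u,\qquad (t,x)\in\R\times\R,\\
u(0)=u_{0}\in H^{1}(\R),
\end{cases}
\end{equation}
with $p>5$ and $\gamma<0$. The operator $H_{\gamma}=-\partial_{x}^{2}-\gamma\delta(x)$ is the self-adjoint operator on $L^{2}(\R)$ defined by the quadratic form
\[
\|v\|_{H}^{2}:=\|v'\|_{L^{2}}^{2}+|\gamma||v(0)|^{2},\qquad v\in H^{1}(\R).
\]
Its domain consists of the functions $v\in H^{1}(\R)\cap H^{2}(\R\setminus\{0\})$ with $v'(0+)-v'(0-)=-\gamma v(0)$, and $H_{\gamma}v=-v''$ away from the origin. The flow conserves the mass and the energy,
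\[
M(v)=\|v\|_{L^{2}}^{2},\qquad
E_{\gamma}(v)=\frac12\|v\|_{H}^{2}-\frac{1}{p+1}\|v\|_{L^{p+1}}^{p+1}.
\]
A global solution is said to \emph{scatter} if there are $\psi^{\pm}\in H^{1}(\R)$ with
\[
\|u(t)-e^{-itH_{\gamma}}\psi^{\pm}\|_{H^{1}}\to0\quad\text{as } t\to\pm\infty .
\]

Let $Q$ be the positive even $H^{1}$ solution of $Q''-Q+Q^{p}=0$. Define the virial functional
\[
P_{\gamma}(v)=\|v'\|_{L^{2}}^{2}-\frac{\gamma}{2}|v(0)|^{2}-\frac{p-1}{2(p+1)}\|v\|_{L^{p+1}}^{p+1}
\]
and the exponents
\[
\sigma=\frac{p+3}{p-5},\qquad a=\frac{2(p-1)(p+1)}{p+3},\qquad r=p+1 .
\]
Building on the work of Banica and Visciglia \cite{BV} for the defocusing equation, Ikeda and Inui \cite{II} proved scattering for data with $P_{\gamma}\geq0$ and $E_{\gamma}M^{\sigma}$ strictly below $E_{0}(Q)M(Q)^{\sigma}$. Ardila and Inui \cite[Theorem 1.3]{AI} then settled the case of equality. Our aim is a simpler proof of their theorem. The argument does not distinguish the two cases, so we state them together.

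\begin{theorem}[Scattering at and below the threshold]\label{T:main}
Let $\gamma<0$ and $p>5$. Suppose that $u_{0}\in H^{1}(\R)$ satisfies
\begin{equation}\label{Thres}
E_{\gamma}(u_{0})M(u_{0})^{\sigma}\leq E_{0}(Q)M(Q)^{\sigma}
\quad\text{and}\quad P_{\gamma}(u_{0})\geq0 .
\end{equation}
Then the solution $u$ of \eqref{NLS} is global, belongs to $L^{a}_{t}L^{r}_{x}(\R\times\R)$, and scatters.
\end{theorem}

The only earlier proof of the threshold case known to us is that of \cite{AI}. It adapts the scheme of Miao, Murphy and Zheng \cite{MMZ} (see also \cite{DLR,DR}). A compact non-scattering solution is extracted by means of a profile decomposition, a stability theory and the sub-threshold theorems. This solution is then excluded by combining a modulation analysis near $Q$, the coercivity of the linearized operator, and the classification of threshold solutions of the free equation \cite{CFR}. Here all of these steps are replaced by the following a priori estimate.

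\begin{theorem}[Interaction Morawetz estimate]\label{T:Mor}
In the setting of Theorem \ref{T:main}, assume also that $M(u_{0})=M(Q)$. Then $u$ is global, the ratio
\[
n(t)=\|u(t)\|_{L^{p+1}}^{p+1}\big/\|Q\|_{L^{p+1}}^{p+1}
\]
takes values in $(0,1)$, and
\begin{equation}\label{Mor}
\int_{\R}(1-n(t))\,n(t)^{3}\,dt\leq C
\end{equation}
with a constant $C$ depending only on $p$.
\end{theorem}

Estimate \eqref{Mor} forces $n(t)$ to tend to $0$ or to $1$. In the first case a Strichartz estimate gives scattering. In the second case $1-n$ is integrable, so no mass can escape to infinity. In the limit we obtain an extremizer of the Gagliardo--Nirenberg inequality that vanishes at the origin, and there is no such function.

Three observations lead to \eqref{Mor}. First, adding its mirror image to the usual two-particle weight produces a multiplier that vanishes at $x=0$, and the potential then contributes with the good sign. Second, a mass-preserving change of variables turns the sharp Gagliardo--Nirenberg inequality into a weighted inequality with the same constant (Lemma \ref{L:weighted}). Third, we apply this inequality after adding a large constant to the weight. The localization error then becomes proportional to $1-n$, and can be absorbed even when the solution is arbitrarily close to a soliton.

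Interaction Morawetz estimates originate in \cite{CKSTT}, and the one-dimensional two-particle identities are due to \cite{CGT,PV}. Their use for focusing equations, with a weight that varies on a large scale, comes from Dodson \cite{D} and Dodson and Murphy \cite{DM}. The recent papers of Su and Zhao \cite{SZ} and Chung and Han \cite{CH} on the three-dimensional energy-critical equation are close in technique. Both reduce the interaction form to an expression in $|u|$ and exploit a nonnegative density term. In \cite{CH} one also finds Gaussian kernels, a Fisher-type convolution bound, and weighted Sobolev inequalities obtained by changing variables. These two papers assume a strict gap below the ground state and work with a critical element. Our third observation is a variant of Banica's discriminant argument \cite{B}, used at the threshold in \cite{DR}; we perturb the space variable where she perturbs the phase. For other uses of mass transport in one-dimensional Gagliardo--Nirenberg inequalities, see \cite{DELL}.

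\begin{remark}
A second result of \cite{AI}, which we neither use nor reprove, is that the $L^{a}_{t}L^{r}_{x}$ norm is not uniformly bounded under \eqref{Thres}. This is consistent with the uniform bound \eqref{Mor}, because time spent near a soliton is weighted by the small factor $1-n$.
\end{remark}

Section \ref{S:preli} states the three results that we quote (local well-posedness, one Strichartz estimate, and the sharp Gagliardo--Nirenberg inequality) and proves some elementary lemmas. Section \ref{S:coer} contains the key coercivity estimate. Theorem \ref{T:Mor} is proved in Section \ref{S:Mor}, and Theorem \ref{T:main} in Section \ref{S:end}.

\medskip
\noindent\textbf{Notations.} The constants implicit in $\lesssim$ and $\gtrsim$ depend only on $p$, unless a subscript indicates otherwise. Integrals without limits are over $\R$. We set
\[
\alpha=\frac{4}{p-1}\in(0,1),\qquad c_{p}=\frac{p-1}{2(p+1)},\qquad G=\|Q'\|_{L^{2}}^{2},\qquad
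n(v)=\frac{\|v\|_{L^{p+1}}^{p+1}}{\|Q\|_{L^{p+1}}^{p+1}} .
\]
To $v\in H^{1}(\R)$ we associate the real functions
\[
f=|v|\in H^{1}(\R),\qquad j=\IM(\bar v v'),\qquad h=j/f ,
\]
with $h=0$ where $f=0$. Since $v'=0$ almost everywhere on $\{v=0\}$,
\begin{equation}\label{polar}
j=fh\quad\text{and}\quad |v'|^{2}=(f')^{2}+h^{2}\quad\text{almost everywhere}.
\end{equation}
For a solution $u$, the letters $f,j,h,n$ refer to $v=u(t)$.

\section{Preliminaries}\label{S:preli}

\subsection{Linear estimates and local theory}
For each $u_{0}\in H^{1}(\R)$, problem \eqref{NLS} has a unique maximal solution $u\in C(I;H^{1})\cap C^{1}(I;H^{-1})$. It conserves $M$ and $E_{\gamma}$, and $I=\R$ if $u$ is bounded in $H^{1}$; see \cite{FOO} and \cite[Theorem 3.7.1]{C}. From \cite[Proposition 2.2]{HMZ} we take the Strichartz estimate
\begin{equation}\label{Str}
\|e^{-itH_{\gamma}}v\|_{L^{4}_{t}L^{\infty}_{x}(\R\times\R)}\lesssim\|v\|_{L^{2}} .
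\end{equation}
The form domain of $H_{\gamma}$ is $H^{1}(\R)$. By the spectral theorem, the operators $e^{-itH_{\gamma}}$ and $J_{\eps}=(1+\eps H_{\gamma})^{-1}$, $\eps>0$, are therefore uniformly bounded on $H^{1}$, and $J_{\eps}\to1$ strongly on $H^{1}$ as $\eps\to0$.

\begin{lemma}\label{L:crit}
Let $u$ be a global solution of \eqref{NLS} that is bounded in $H^{1}$. If $\|u(t)\|_{L^{\infty}}\to0$ as $|t|\to\infty$, then $u\in L^{a}_{t}L^{r}_{x}(\R\times\R)$ and $u$ scatters.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $T$ so that $\|u(t)\|_{L^{\infty}}\leq\eps$ for $t\geq T$, and let $Y(t)=\|u\|_{L^{4}([T,t];L^{\infty})}$. Duhamel's formula, Minkowski's inequality and \eqref{Str} give
\[
Y(t)\lesssim\|u_{0}\|_{L^{2}}\Big(1+\int_{T}^{t}\|u(s)\|_{L^{\infty}}^{p-1}ds\Big).
\]
Hence $Y\leq C_{0}(1+\eps^{p-5}Y^{4})$ with $C_{0}>0$ independent of $\eps$ and $T$. If $\eps^{p-5}(2C_{0})^{4}<1$, the continuous function $Y$, which vanishes at $T$, never reaches $2C_{0}$. Negative times are treated in the same way. Thus $u\in L^{q}_{t}L^{\infty}_{x}(\R\times\R)$ for $q=4$, and so for all $q\geq4$.

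Since
\[
\|u\|_{L^{r}}^{a}\leq M(u_{0})^{a/r}\|u\|_{L^{\infty}}^{2(p-1)^{2}/(p+3)}
\quad\text{and}\quad \frac{2(p-1)^{2}}{p+3}>4,
\]
we get $u\in L^{a}_{t}L^{r}_{x}$. Moreover, $\||u|^{p-1}u\|_{H^{1}}\lesssim\|u\|_{L^{\infty}}^{p-1}\|u\|_{H^{1}}$ is integrable in time. Hence $u$ scatters, with $\psi^{\pm}=u_{0}+i\int_{0}^{\pm\infty}e^{isH_{\gamma}}(|u|^{p-1}u)(s)\,ds$.
\end{proof}

\subsection{Variational analysis}
The Pohozaev identity $P_{0}(Q)=0$ reads $G=c_{p}\|Q\|_{L^{p+1}}^{p+1}$. Since $\alpha c_{p}=2/(p+1)$, it follows that
\begin{equation}\label{Poh}
c_{p}\|v\|_{L^{p+1}}^{p+1}=Gn(v),\qquad
2E_{\gamma}(v)=\|v\|_{H}^{2}-\alpha Gn(v),\qquad
2E_{0}(Q)=(1-\alpha)G .
\end{equation}
The sharp Gagliardo--Nirenberg inequality (Sz.-Nagy \cite{N}; see also \cite{W}) states that $\|g\|_{L^{p+1}}^{p+1}\|g'\|_{L^{2}}^{-(p-1)/2}\|g\|_{L^{2}}^{-(p+3)/2}$ is maximized over $H^{1}(\R)\setminus\{0\}$ exactly by the multiples of translates and dilates of $Q$. We use it in the form
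\begin{equation}\label{GN}
G\,n(g)^{\alpha}\leq\|g'\|_{L^{2}}^{2}\qquad\text{whenever } M(g)=M(Q).
\end{equation}
About the case of equality we only need that \emph{a function giving equality in \eqref{GN} has no zeros}.

By convexity, $n^{\alpha-1}$ lies above its tangent line at $n=1$:
\begin{equation}\label{tangent}
n^{\alpha-1}\geq1+(1-\alpha)(1-n)\qquad(n>0).
\end{equation}
Define
\[
\Sg=\{v\in H^{1}(\R):\ M(v)=M(Q),\ E_{\gamma}(v)\leq E_{0}(Q),\ n(v)\leq1\}.
\]

\begin{lemma}\label{L:var}
Let $v\in\Sg$ and $n=n(v)$. Then $\|v\|_{H}^{2}\leq G$, $0<n<1$, and
\begin{equation}\label{deficit}
\|h\|_{L^{2}}^{2}+\big(\|f'\|_{L^{2}}^{2}-Gn^{\alpha}\big)+|\gamma|f(0)^{2}\leq G(1-n)^{2},
\end{equation}
where each of the three terms on the left is nonnegative.
\end{lemma}

\begin{proof}
Clearly $n>0$. By \eqref{Poh}, the condition $E_{\gamma}(v)\leq E_{0}(Q)$ is equivalent to
\begin{equation}\label{energy}
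\|v\|_{H}^{2}\leq G(1-\alpha+\alpha n),
\end{equation}
and the right side is at most $G$. By \eqref{polar}, the left side of \eqref{deficit} equals $\|v\|_{H}^{2}-Gn^{\alpha}$. Multiplying \eqref{tangent} by $n$ gives
\[
1-\alpha+\alpha n-n^{\alpha}\leq(1-\alpha)(1-n)^{2},
\]
and \eqref{deficit} follows. The middle term is nonnegative by \eqref{GN}. If $n=1$, all three terms vanish. Then $f$ gives equality in \eqref{GN} and $f(0)=0$, which is impossible.
\end{proof}

\begin{lemma}\label{L:global}
If $u_{0}$ satisfies \eqref{Thres} and $M(u_{0})=M(Q)$, then $u$ is global and $u(t)\in\Sg$ for all $t\in\R$.
\end{lemma}

\begin{proof}
From $P_{\gamma}(u_{0})\geq0$ and \eqref{energy} we get $Gn(0)\leq\|u_{0}\|_{H}^{2}\leq G(1-\alpha+\alpha n(0))$. Thus $n(0)\leq1$, that is, $u_{0}\in\Sg$. By the conservation laws and Lemma \ref{L:var}, the continuous function $n(t)$ never equals $1$. So $u(t)$ stays in $\Sg$, which is bounded in $H^{1}$.
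\end{proof}

\subsection{Localized virial identities}
The next identities are standard (cf. \cite{BV,II}). We prove them for $H^{1}$ solutions.

\begin{lemma}\label{L:virial}
Let $u$ solve \eqref{NLS}. If $\zeta=\zeta(x)$ is real, bounded and Lipschitz, then
\begin{equation}\label{mass}
\frac{d}{dt}\int\zeta f^{2}\,dx=2\int\zeta' j\,dx .
\end{equation}
If $X\in C^{2}(\R)$ is real, $X,X',X''$ are bounded, and $X(0)=0$, then
\begin{equation}\label{momentum}
\frac{d}{dt}\int Xj\,dx
=\int\Big[2X'\big(|u_{x}|^{2}-c_{p}f^{p+1}\big)+X''ff_{x}\Big]dx+|\gamma|X'(0)f(t,0)^{2}.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{mass} follows by pairing the equation with $\zeta u\in H^{1}$.

For \eqref{momentum}, put $v=J_{\eps}u$ and $w=J_{\eps}(|u|^{p-1}u)$. Then $v\in C^{1}(I;H^{1})$, $v(t)\in\operatorname{dom}(H_{\gamma})$, and $iv_{t}=H_{\gamma}v-w$. An integration by parts gives
\[
\frac{d}{dt}\IM\int X\bar vv_{x}\,dx=\IM\int\bar v_{t}(2Xv_{x}+X'v)\,dx
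=\RE\int\overline{(H_{\gamma}v-w)}\,(2Xv_{x}+X'v)\,dx .
\]
Integrate by parts on each half-line. The boundary terms vanish because $X(0)=0$, so
\[
\RE\int\overline{H_{\gamma}v}\;2Xv_{x}\,dx=-\int_{x\neq0}X\,\partial_{x}|v_{x}|^{2}\,dx=\int X'|v_{x}|^{2}\,dx .
\]
The quadratic form of $H_{\gamma}$ gives
\[
\RE\int\overline{H_{\gamma}v}\;X'v\,dx=\int\big[X'|v_{x}|^{2}+X''\RE(\bar vv_{x})\big]dx+|\gamma|X'(0)|v(t,0)|^{2}.
\]
All the resulting terms are continuous in $(v,w)\in H^{1}\times L^{2}$. We may therefore integrate in time and let $\eps\to0$, by dominated convergence. It remains to note that $\RE(\bar uu_{x})=ff_{x}$ and
\[
\RE\int|u|^{p-1}\bar u\,(2Xu_{x}+X'u)\,dx=\Big(1-\frac{2}{p+1}\Big)\int X'f^{p+1}dx=2c_{p}\int X'f^{p+1}dx .\qedhere
\]
\end{proof}

\section{Coercivity properties}\label{S:coer}

Time plays no role in this section. For $R\geq1$, let
\[
\kappa(x)=e^{-x^{2}/R^{2}},\qquad K(x,y)=\kappa(x-y)+\kappa(x+y)=K(y,x).
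\]
Given $v\in\Sg$ and $f=|v|$, define
\begin{equation}\label{defAB}
\begin{gathered}
\phi(x)=\int K(x,y)f(y)^{2}\,dy,\\
A=\int\Big[\phi\,(f')^{2}+\frac12\phi'ff'\Big]dx,\qquad B=c_{p}\int\phi f^{p+1}\,dx .
\end{gathered}
\end{equation}
The weight $\phi$ is smooth, positive and even, and all its derivatives are bounded. Here is the central estimate of the paper.

\begin{proposition}\label{P:coer}
There is $R\geq1$, depending only on $p$, such that for all $v\in\Sg$,
\[
A-B\gtrsim(1-n)\,n^{3},\qquad\text{where } n=n(v).
\]
\end{proposition}

The proof uses two lemmas. The first is a weighted form of \eqref{GN}.

\begin{lemma}\label{L:weighted}
Let $f\in H^{1}(\R)$ be nonnegative with $M(f)=M(Q)$. Let $\psi\in C^{1}(\R)$ be positive, with $\psi$, $1/\psi$ and $\psi'$ bounded. Then
\begin{equation}\label{wGN}
n(f)^{\alpha-1}\,c_{p}\int\psi f^{p+1}\,dx\leq
\int\Big[\psi\,(f')^{2}+\frac12\psi'ff'+\frac{(\psi')^{2}}{16\psi}f^{2}\Big]dx .
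\end{equation}
\end{lemma}

\begin{proof}
The map $z(x)=\int_{0}^{x}\psi^{-1/2}$ is a bi-Lipschitz diffeomorphism of $\R$. Define $g\in H^{1}(\R)$ by $g(z(x))=\psi(x)^{1/4}f(x)$. Since $dz=\psi^{-1/2}dx$,
\[
M(g)=M(f),\qquad
\int g^{p+1}dz=\int\psi^{1/\alpha}f^{p+1}dx,\qquad
\|g'\|_{L^{2}}^{2}=\int\psi\Big(f'+\frac{\psi'}{4\psi}f\Big)^{2}dx .
\]
The last integral is the right side of \eqref{wGN}. H\"older's inequality for the measure $c_{p}f^{p+1}dx$, followed by \eqref{GN} for $g$, gives
\[
c_{p}\int\psi f^{p+1}dx\leq\big(Gn(g)\big)^{\alpha}\big(Gn(f)\big)^{1-\alpha}\leq n(f)^{1-\alpha}\|g'\|_{L^{2}}^{2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:lower}
For $v\in\Sg$ we have $\|v\|_{L^{\infty}}^{p+3}\lesssim n(v)$ and $B\gtrsim n(v)^{3}$, uniformly in $R\geq1$.
\end{lemma}

\begin{proof}
Let $m=\max f\lesssim1$. Since $|f(x)-f(y)|^{2}\leq G|x-y|$, we have $f\geq m/2$ on an interval $J$ of length $m^{2}/(2G)\lesssim1$. This gives $n(v)\gtrsim m^{p+3}$. Also $K\gtrsim1$ on $J\times J$, so
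\[
B\gtrsim m^{p+3}|J|^{2}\gtrsim m^{p+7}\gtrsim m^{3(p-1)}\gtrsim n(v)^{3}.
\]
The last two steps use $p>5$ and $\|f\|_{L^{p+1}}^{p+1}\leq m^{p-1}M(Q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:coer}]
Apply Lemma \ref{L:weighted} with $\psi=\phi+s$, where $s>0$ is a constant. The constant adds $sGn^{\alpha}$ to the left side of \eqref{wGN}, and $s\|f'\|_{L^{2}}^{2}$ to the first term on the right. By \eqref{deficit}, we obtain
\begin{equation}\label{key}
n^{\alpha-1}B\leq A+sG(1-n)^{2}+\frac{1}{16}\int\frac{(\phi')^{2}}{\phi+s}f^{2}\,dx
\qquad\text{for all } s>0 .
\end{equation}
Define $n_{0}\in(0,1)$ by $n_{0}^{\alpha-1}=5/2$.

\smallskip
\textbf{Case 1: $n\geq n_{0}$.} Since $|\kappa'|\leq1/R$, we have $|\phi'|\leq2M(Q)/R$. The last term of \eqref{key} is therefore at most $M(Q)^{3}/(4sR^{2})$. Choosing $s=1/(R(1-n))$ and using \eqref{tangent}, we find
\[
A-B\geq(1-n)\Big[(1-\alpha)B-\frac1R\Big(G+\frac{M(Q)^{3}}{4}\Big)\Big].
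\]
By Lemma \ref{L:lower}, $B\gtrsim n_{0}^{3}$ uniformly in $R$. So we can fix $R=R(p)$ large enough that
\[
A-B\geq\tfrac12(1-\alpha)(1-n)B .
\]

\textbf{Case 2: $n<n_{0}$.} Integration by parts in $y$ gives
\[
\phi'(x)=2\int\big[\kappa(x-y)-\kappa(x+y)\big]f(y)f'(y)\,dy .
\]
By the Cauchy--Schwarz inequality, $\phi'(x)^{2}\leq4\phi(x)\int K(x,y)f'(y)^{2}dy$. As $K$ is symmetric, the last term of \eqref{key} is at most $\frac14\int\phi(f')^{2}dx$.

Next, $\phi=\kappa*\rho$ with $\rho(x)=f(x)^{2}+f(-x)^{2}$. Since $\phi'$ is odd and $\widehat\kappa>0$, Plancherel's theorem yields
\[
\int\phi'ff'\,dx=\frac14\int(\kappa*\rho')\,\rho'\,dx\geq0 .
\]
Hence $\int\phi(f')^{2}dx\leq A$. Letting $s\to0$ in \eqref{key}, we get $\frac52B\leq\frac54A$, that is, $A-B\geq B$.

\smallskip
In both cases $A-B\gtrsim(1-n)B$, and Lemma \ref{L:lower} finishes the proof.
\end{proof}

\section{The interaction Morawetz estimate}\label{S:Mor}

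\begin{proof}[Proof of Theorem \ref{T:Mor}]
By Lemmas \ref{L:var} and \ref{L:global}, the solution is global, $u(t)\in\Sg$, and $0<n(t)<1$. Take $R$ from Proposition \ref{P:coer}, and let $\phi$, $A$, $B$ be given by \eqref{defAB} with $v=u(t)$. With $b(x)=\int_{0}^{x}\kappa$, set
\[
X(t,x)=\int\big[b(x-y)+b(x+y)\big]f(t,y)^{2}\,dy,\qquad
V(t)=\int X(t,x)j(t,x)\,dx .
\]
The function $b$ is odd and bounded. Hence
\[
X(t,0)=0,\qquad X_{x}=\phi,\qquad |V(t)|\leq\|X(t)\|_{L^{\infty}}\|f\|_{L^{2}}\|h\|_{L^{2}}\lesssim1 .
\]
By \eqref{mass},
\[
X_{t}(t,x)=2\int\big[\kappa(x+y)-\kappa(x-y)\big]j(t,y)\,dy .
\]
Since $j\in C(\R;L^{1})$, it follows that $X\in C^{1}(\R;L^{\infty})$. We can thus differentiate $V$ by the product rule, applying \eqref{momentum} with $X$ frozen at time $t$. In view of \eqref{polar}, the result is
\[
V'(t)=2(A-B)+|\gamma|\phi(t,0)f(t,0)^{2}+2\int\phi h^{2}\,dx+\int X_{t}\,j\,dx .
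\]
The second term is nonnegative. The third dominates the fourth: by $j=fh$, the Cauchy--Schwarz inequality and the symmetry of $K$,
\[
\Big|\int X_{t}\,j\,dx\Big|\leq2\iint K(x,y)\,|f(y)h(x)|\,|f(x)h(y)|\,dx\,dy\leq2\int\phi h^{2}\,dx .
\]
Proposition \ref{P:coer} now gives
\[
V'(t)\geq2(A-B)\gtrsim(1-n(t))\,n(t)^{3}.
\]
Integrating in time and using $|V|\lesssim1$, we obtain \eqref{Mor}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:end}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume $u_{0}\neq0$. For $\lambda>0$, the function $\lambda^{2/(p-1)}u(\lambda^{2}t,\lambda x)$ solves \eqref{NLS} with $\lambda\gamma$ in place of $\gamma$. This scaling multiplies the mass by $\lambda^{-(p-5)/(p-1)}$, and the energy and the virial functional by $\lambda^{(p+3)/(p-1)}$. It therefore preserves \eqref{Thres}, and it preserves the hypotheses of Lemma \ref{L:crit}. So it suffices to check those hypotheses when $M(u_{0})=M(Q)$.

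In that case $u$ is global and $u(t)\in\Sg$, so $u$ is bounded in $H^{1}$. By Lemma \ref{L:lower}, it remains to prove that $n(t)\to0$ as $|t|\to\infty$. Since $\overline{u(-t)}$ is also a solution, we only consider $t\to+\infty$.

\smallskip
\textbf{Step 1. Either $n(t)\to0$ or $n(t)\to1$.} By the equation, $u_{t}$ is bounded in $H^{-1}$. Hence
\[
\|u(t)-u(t')\|_{L^{2}}^{2}\leq\|u(t)-u(t')\|_{H^{1}}\|u(t)-u(t')\|_{H^{-1}}\lesssim_{\gamma}|t-t'| .
\]
As $|n(t)-n(t')|\lesssim\|u(t)-u(t')\|_{L^{2}}$, the function $(1-n)n^{3}$ is uniformly continuous. It is integrable by \eqref{Mor}, so it tends to zero. The claim follows from the continuity of $n$.

\smallskip
\textbf{Step 2. The limit $1$ is impossible.} Suppose that $n(t)\to1$. Then \eqref{Mor} gives $\int_{0}^{\infty}(1-n)\,dt<\infty$, while \eqref{deficit} gives
\[
\|j(t)\|_{L^{1}}\leq\|f(t)\|_{L^{2}}\|h(t)\|_{L^{2}}\lesssim1-n(t).
\]
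Applying \eqref{mass} with $\zeta_{L}(x)=\min\{|x|/L,1\}$, we obtain
\[
\sup_{t\geq0}\int_{|x|\geq L}f(t,x)^{2}\,dx\lesssim\int\zeta_{L}|u_{0}|^{2}\,dx+\frac1L\int_{0}^{\infty}(1-n)\,dt ,
\]
and the right side tends to zero as $L\to\infty$.

Since $f(t)$ is bounded in $H^{1}$, there are times $t_{k}\to\infty$ such that $f(t_{k})$ converges to some $f_{*}$ weakly in $H^{1}$ and locally uniformly. By the last display, the convergence also holds in $L^{2}$, and hence in $L^{p+1}$. Consequently
\[
M(f_{*})=M(Q),\qquad n(f_{*})=1,\qquad\|f_{*}'\|_{L^{2}}^{2}\leq G,
\]
so $f_{*}$ gives equality in \eqref{GN} and has no zeros. On the other hand, \eqref{deficit} shows that $|\gamma|f(t_{k},0)^{2}\leq G(1-n(t_{k}))^{2}\to0$, whence $f_{*}(0)=0$. This is a contradiction.

\smallskip
Therefore $n(t)\to0$, and Lemma \ref{L:crit} completes the proof.
\end{proof}

\end{document}
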